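# A universal law for the small eigenvalues of Hankel matrices, and a Szegő theorem for the Hamburger moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Chen and Ismail proved that a moment problem is determinate if and only if the smallest eigenvalue of its Hankel matrices tends to zero. We find the exact asymptotics of this eigenvalue, and of the $k$-th smallest for every fixed $k$, for all determinate weights $e^{-Q}$ on the line or half-line with $Q'$ polynomially bounded at infinity. No convexity, monotonicity, symmetry or analyticity is assumed, and zeros and singular parts are allowed. A single formula holds all the way to the threshold of indeterminacy. A special case is the conjecture of Chen and Lawrence for $e^{-\sqrt x}$. The main step is a Szegő theorem for Christoffel functions on the whole line. We also show that the Berg–Chen–Ismail lower bound is sharp within a factor $\pi/(\pi-2)$ for every positive definite Hankel matrix.

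## 1. Introduction

Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments $s_n$. Let $\lambda_{N,0}\le\dots\le\lambda_{N,N}$ be the eigenvalues of $H_N=(s_{j+l})_{j,l=0}^N$. With $p_n$ the orthonormal polynomials, put
$$K_N(z,\zeta)=\sum_{n=0}^N p_n(z)\overline{p_n(\zeta)}.$$
We write $a_N\sim b_N$ if $a_N/b_N\to1$. For $z$ in the upper half-plane $\mathbb C_+$ put
$$P_z(x)=\frac{\operatorname{Im}z}{\pi|x-z|^2},\qquad d\omega_z=P_z\,dx,\qquad P[f](z)=\int f\,d\omega_z .$$

### Previous results

Berg, Chen and Ismail [2] proved that $\mu$ is determinate if and only if $\lambda_{N,0}\to0$. Their lower bound is $\lambda_{N,0}\ge 1/\operatorname{tr}H_N^{-1}$. Berg and Szwarc [3] showed that the decay can be arbitrarily slow or arbitrarily fast.

The problem of finding the asymptotics of $\lambda_{N,0}$ goes back to Szegő [17], who treated the Legendre, Hermite and Laguerre weights. Widom and Wilf [19] treated the Szegő class on a compact interval. For unbounded support, Chen and Lawrence [5] treated $e^{-x^\beta}$ on $[0,\infty)$ with $\beta>1/2$; see [20] for a variant. The most general result is due to Chen and Lubinsky [6]. It concerns a class of weights $e^{-Q}$ with $Q$ even, smooth, convex and growing at least like $|x|^\alpha$ for some $\alpha>1$.

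These results stay away from the threshold of indeterminacy. For the critical weight $e^{-\sqrt x}$, Szegő's method breaks down, and Chen and Lawrence conjectured that
$$\lambda_{N,0}\sim \frac{8\pi\sqrt{\log N}}{(4\pi eN)^{2/\pi}}. \tag{1.1}$$
The conjecture is restated in [3] and tested numerically in [7]. I know of no earlier proof.

Strong asymptotics of orthogonal polynomials on the line are known under convexity-type hypotheses [11, 18], for polynomial $Q$ [8], and for $Q=|x|^\beta$ [10]. For less regular weights, closely related extremal problems have been estimated on the logarithmic scale [4, 9].

### New results

Let $\Sigma$ be $\mathbb R$ or $[0,\infty)$.

**Definition.** A measure $d\mu=g\,e^{-Q}dx+d\mu_s$ on $\Sigma$, with $\mu_s$ singular, is *tame* if the following hold.

1. $Q:\Sigma\to\mathbb R$ is continuous and $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$.
2. Outside a compact set, $Q$ is locally Lipschitz and $|Q'|$ is bounded by a polynomial.
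3. For some $\varepsilon,r>0$,
$$\int_\Sigma \frac{e^{Q}\,d\mu}{(1+|x|)^{r}}+\int_\Sigma \frac{g^{-\varepsilon}\,dx}{(1+|x|)^{r}}<\infty .$$

Condition 3 is automatic for $d\mu=e^{-Q}dx$. Define the extremal function
$$U_N(z)=\sup\{u(z):\ u\text{ subharmonic on }\mathbb C,\ u\le Q\text{ on }\Sigma,\ u\le 2N\log|\cdot|+O(1)\text{ at }\infty\},$$
and put $M_N=\max_{|z|=1}U_N(z)$. Put also
$$D=\exp\int_{\mathbb R}\frac{\log g(x)\,dx}{\pi(1+x^2)}\quad(\Sigma=\mathbb R),\qquad D=\exp\int_0^\infty\frac{\log g(x)\,dx}{\pi\sqrt x\,(1+x)}\quad(\Sigma=[0,\infty)),$$
$$\Lambda_k(m)=2^{5/2}\pi^{3/2}\,\frac{(4m)^k}{k!}\,\sqrt m\,e^{-m}.$$

**Theorem 1 (universal law).** A tame measure is determinate if and only if $M_N\to\infty$. In that case, for every fixed $k\ge0$,
$$\lambda_{N,2k}\sim\lambda_{N,2k+1}\sim D\,\Lambda_k(M_N)\quad\text{if }\Sigma=\mathbb R,$$
$$\lambda_{N,k}\sim D\,\Lambda_k(M_N)\quad\text{if }\Sigma=[0,\infty).$$

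**Corollary.** Conjecture (1.1) is true. More generally, for $x^\alpha e^{-\sqrt x}dx$ on $[0,\infty)$ with $\alpha>-1$,
$$\lambda_{N,k}\sim\frac1{k!}\Big(\frac{8\log N}{\pi}\Big)^k\,\frac{8\pi\sqrt{\log N}}{(4\pi eN)^{2/\pi}}.$$

Section 5 expresses $M_N$ as a truncated Krein integral when $Q$ is even and $xQ'(x)$ is positive and increasing. Theorem 1 combines the next two theorems, which are proved independently.

**Theorem 2 (Szegő theorem on the line).** A tame measure with $\Sigma=\mathbb R$ is determinate if and only if $M_N\to\infty$. In that case, locally uniformly in $\mathbb C_+$,
$$K_N(z,z)\sim\frac{\exp\big(U_N(z)-P[\log g](z)\big)}{4\pi\operatorname{Im}z}.$$

The Weyl disc at $z$ has radius $1/(2\operatorname{Im}z\,K_N(z,z))$, so this gives the exact rate at which the Weyl discs shrink.

The second ingredient needs no regularity at infinity.

**Theorem 3.** Let $\mu$ be determinate, let $w$ be the density of its absolutely continuous part, and let $\kappa_N=\max_{|z|=1}K_N(z,z)$. Fix $k\ge 0$.

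(a) If $\log w\in L^1_{\rm loc}(\mathbb R)$, then $\lambda_{N,2k}\sim\lambda_{N,2k+1}\sim\Lambda_k(\log(4\pi\kappa_N))$.

(b) If $\mu$ lives on $[0,\infty)$ and $x^{-1/2}\log w\in L^1_{\rm loc}[0,\infty)$, then $\lambda_{N,k}\sim\Lambda_k(\log(8\pi\kappa_N))$.

Weights such as $\exp(-e^{x^2})$ are not tame. Theorem 3 applies to them, but Theorems 1 and 2 do not.

The last result holds for all measures, determinate or not.

**Theorem 4.** Every real positive definite Hankel matrix $H$, of any size, satisfies
$$1\le\lambda_{\min}(H)\operatorname{tr}H^{-1}\le\frac{\pi}{\pi-2}=2.75\ldots$$

The best constant is at least $8-4\sqrt2=2.34\ldots$, as the $4\times4$ matrix with moments $3,0,1,0,1,0,3$ shows. In the indeterminate case, the lower bound $1/\rho_0$ of [2], where $\rho_0=\lim\operatorname{tr}H_N^{-1}$, is therefore always correct up to this factor.

## 2. Preliminaries

Let $\mathcal P_N$ be the space of complex polynomials of degree at most $N$, with the norm of $L^2(\mu)$. We use these classical facts (see [1]).

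- $K_N(z,z)=\max_{p\in\mathcal P_N}|p(z)|^2/\|p\|^2$.
- $\mu$ is determinate if and only if $K_N(i,i)\to\infty$.
- $K_N(z,z)$ increases with $|\operatorname{Im}z|$, since the $p_n$ have real zeros.

Let $X:\mathcal P_N\to L^2(\mathbb T,d\theta/2\pi)$ be restriction to the unit circle. By Parseval's identity, the squared singular values of $X$ are the numbers $1/\lambda_{N,k}$. In particular,
$$\operatorname{tr}H_N^{-1}=\int_0^{2\pi} K_N(e^{i\theta},e^{i\theta})\,\frac{d\theta}{2\pi}.$$

Write $f^*(z)=\overline{f(\bar z)}$. The Christoffel–Darboux formula can be put in de Branges' form
$$K_N(z,\zeta)=\frac{E(z)\overline{E(\zeta)}-E^*(z)\overline{E^*(\zeta)}}{2\pi i(\bar\zeta-z)}, \tag{2.1}$$
with $E$ a positive multiple of $p_{N+1}+ip_N$. Since $K_N(z,z)>0$, the polynomial $E$ has no zeros in $\overline{\mathbb C_+}$. So $\Theta=E^*/E$ is a Blaschke product of degree $N+1$.

Formula (2.1) says that $p\mapsto p/E$ maps $\mathcal P_N$ isometrically onto the subspace $H^2\ominus\Theta H^2$ of the Hardy space of $\mathbb C_+$. Hence
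$$\int|p|^2d\mu=\int|p|^2|E|^{-2}dx\qquad(p\in\mathcal P_N). \tag{2.2}$$

For $\zeta\in\mathbb C_+$ and $a=\Theta(\zeta)$, put
$$E_\zeta=(E-\bar aE^*)/\sqrt{1-|a|^2}. \tag{2.3}$$
This polynomial also satisfies (2.1) and (2.2), and $E_\zeta^*(\zeta)=0$. The identity $\|K_N(\cdot,\zeta)\|^2=K_N(\zeta,\zeta)$ becomes
$$\int|E_\zeta|^2P_\zeta\,d\mu=1. \tag{2.4}$$

From now on $E=E_N$ is normalised so that $\Theta_N(i)=0$. We put $h_N=\log|E_N|^2$ and $\tau_N=h_N(i)=\log(4\pi K_N(i,i))$.

## 3. Proof of Theorem 3

Until §3.3, $\mu$ is determinate and $\log w\in L^1_{\rm loc}(\mathbb R)$. Thus $\tau_N\to\infty$.

### 3.1. The shape of the kernel

The first part of the next proof adapts the Máté–Nevai–Totik proof of Rakhmanov's theorem [13]; compare [12].

**Lemma 3.1.** Locally uniformly in $\mathbb C_+$, we have $\Theta_N\to0$ and $h_N(z)/\tau_N\to\operatorname{Im}z$.

*Proof.* Fix $\zeta\in\mathbb C_+$ and put $f_N=|E_{N,\zeta}|^2w$. By (2.4), $\int f_N\,d\omega_\zeta\le1$. By (2.2) and determinacy, $|E_{N,\zeta}|^{-2}dx\to\mu$ weakly. For bounded continuous $\varphi\ge0$, Hölder's inequality gives
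$$\Big(\int(\varphi w)^{1/4}d\omega_\zeta\Big)^4\le\Big(\int f_N^{1/2}d\omega_\zeta\Big)^2\int\varphi\,|E_{N,\zeta}|^{-2}d\omega_\zeta .$$
With $c=\liminf\int f_N^{1/2}d\omega_\zeta$, we obtain
$$\Big(\int(\varphi w)^{1/4}d\omega_\zeta\Big)^4\le c^2\int\varphi P_\zeta\,d\mu.$$
By bounded approximation almost everywhere for $d\mu+dx$, this extends to bounded Borel $\varphi\ge0$.

Take $\varphi=0$ on a Lebesgue null set carrying $\mu_s$, and $\varphi=\min(1/w,n)$ elsewhere. Since $w>0$ a.e., letting $n\to\infty$ gives $c\ge1$. Therefore $\int(f_N^{1/2}-1)^2d\omega_\zeta\to0$.

Use this for both $\zeta$ and $i$. With $a_N=\Theta_N(\zeta)$, (2.3) gives
$$\frac{|1-\bar a_N\Theta_N|^2}{1-|a_N|^2}=\frac{|E_{N,\zeta}|^2}{|E_N|^2}\to1\quad\text{in $\omega_i$-measure}.$$
Since $\Theta_N$ is inner and $\Theta_N(i)=0$, it maps $\omega_i$ to the uniform measure on $\mathbb T$. So the left side is at least $1+|a_N|^2$ on a set of measure $1/2$. Hence $a_N\to0$, and Vitali's theorem gives the first claim.

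Next, $h_N=P[h_N]$ in $\mathbb C_+$. On $\mathbb R$,
$$h_N^-\le|E_N|^{-2},\qquad h_N^+\le|E_N|^2w+|\log w|.$$
By (2.2) and (2.4), $h_N^-$ is bounded in $L^1(\mathbb R)$ and $h_N^+$ is bounded in $L^1_{\rm loc}$. Thus the signed measures $\tau_N^{-1}h_N\,d\omega_i$ have mass $1$, bounded total variation, and variation tending to $0$ on compact sets. The function $P_z/P_i$ is bounded and tends to $\operatorname{Im}z$ at $\pm\infty$, locally uniformly in $z$. Integrating it against these measures proves the second claim. ∎

By (2.1), locally uniformly for $z,\zeta\in\mathbb C_+$,
$$\frac{K_N(z,\zeta)}{E(z)\overline{E(\zeta)}}\to\frac1{2\pi i(\bar\zeta-z)},\qquad \frac{K_N(z,\bar\zeta)}{E(z)E(\zeta)}=\frac{\Theta(\zeta)-\Theta(z)}{2\pi i(\zeta-z)}\to0. \tag{3.1}$$

Let $m=m_N$ be the maximum of $h_N(e^{i\theta})$ on $[0,\pi]$, attained at $\theta_N$. On $[\pi/6,5\pi/6]$ we have $h_N(e^{i\theta})/\tau_N\to\sin\theta$ with all derivatives, by harmonicity. On the rest of $[0,\pi]$ we have $h_N(e^{i\theta})\le(\frac12+o(1))\tau_N$, because $h_N$ increases with $\operatorname{Im}z\ge0$.

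It follows that $\theta_N\to\pi/2$ and $m\sim\tau_N$. Moreover, for fixed $t$, for some $c>0$, and for all $\theta\in[0,\pi]$ and large $N$,
$$h_N\big(e^{i(\theta_N+t/\sqrt m)}\big)-m\to-\frac{t^2}2,\qquad h_N(e^{i\theta})\le m-cm(\theta-\theta_N)^2. \tag{3.2}$$
From (3.1) and the monotonicity of $K_N(z,z)$ in $|\operatorname{Im}z|$ we also get
$$4\pi\kappa_N\sim e^{m_N}. \tag{3.3}$$

### 3.2. Proof of part (a)

Fix $n>k$. Put $\zeta=e^{i\theta_N}$ and $b(z)=(z-\zeta)/(z-\bar\zeta)$. The functions
$$e_j(z)=\sqrt{\operatorname{Im}\zeta/\pi}\;\frac{b(z)^j}{z-\bar\zeta},\qquad j\ge0,$$
form an orthonormal basis of $H^2$. For $p\in\mathcal P_N$ write
$$p/E=\sum_{j<n}a_j(p)e_j+b^n\rho,\qquad\|\rho\|_{H^2}\le\|p\|.$$
Put $A=1/\Lambda_0(m)=\sqrt{2\pi}\,e^m/(8\pi^2\sqrt m)$.

**The remainder.** On the upper semicircle, the squared norm of $Eb^n\rho$ is $O(Am^{-n})\|p\|^2$. Where $\operatorname{Im}z\ge1/2$, this follows from $|\rho(z)|\le\|p\|$, from $|b|\le C|\theta-\theta_N|$, and from (3.2). Elsewhere it follows because $|E|^2\le e^{2m/3}$ and arc length on the semicircle is a Carleson measure for $H^2$.

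**The main term.** Let $\Gamma$ be the Gram matrix of $Ee_0,\dots,Ee_{n-1}$ on the upper semicircle. At $\theta=\theta_N+t/\sqrt m$ we have $2\sqrt m\,b\to it$ and $|e_0|^2\to1/(4\pi)$. By (3.2) and dominated convergence,
$$\Gamma_{jl}=A\,(4m)^{-(j+l)/2}\big(i^{\,j-l}\gamma_{j+l}+o(1)\big),$$
where $\gamma_j$ are the moments of the standard Gaussian law.

Let $t_0\ge t_1\ge\cdots$ be the eigenvalues of $\Gamma$. The principal minor with index set $J$ is $O(\prod_{j\in J}Am^{-j})$. Also $\det(\gamma_{j+l})_{j,l=0}^q=\prod_{j\le q}j!$. So for each $q<n$, the sum of the principal minors of size $q+1$ is asymptotic to $\prod_{j\le q}A\,j!\,(4m)^{-j}$.

This sum is the elementary symmetric function of degree $q+1$ in the $t_j$, so it is comparable to $t_0\cdots t_q$. Hence $t_q\asymp Am^{-q}$ for all $q<n$. The sum is then asymptotic to $t_0\cdots t_q$, and we conclude that
$$t_k\sim A\,k!\,(4m)^{-k}=1/\Lambda_k(m). \tag{3.4}$$

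**Assembly.** On the lower semicircle use the expansion of $p^*$. This gives $X=WB+Z$, where
$$Bp=\big(a_j(p),\overline{a_j(p^*)}\big)_{j<n}\in\mathbb C^{2n},\qquad\|Z\|^2=O(Am^{-n}),$$
and $W^*W$ has the eigenvalues $t_0,t_0,t_1,t_1,\dots$

Each $a_j(p)$ is a Cauchy integral of $p/E$ over a fixed small circle about $i$, with a kernel bounded uniformly in $N$. The first limit in (3.1) is the reproducing kernel of $H^2$, and the second says that the two families of functionals are asymptotically orthogonal. Hence $BB^*\to I$.

So the nonzero singular values of $WB$ are those of $W$, up to factors $1+o(1)$. Since $\|Z\|=o(\sqrt{t_k})$, we obtain $1/\lambda_{N,2k}\sim1/\lambda_{N,2k+1}\sim t_k$. With (3.3) and (3.4), this proves (a).

### 3.3. Proof of part (b)

Let $\tilde\mu$ be the symmetric measure whose image under $u\mapsto u^2$ is $\mu$. Its density $|u|w(u^2)$ has locally integrable logarithm. The matrix $H_N(\mu)$ is the even-index submatrix of $H_{2N}(\tilde\mu)$, so
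$$\lambda_{2N,0}(\tilde\mu)\le\lambda_{N,0}(\mu). \tag{3.5}$$
By [2], $\tilde\mu$ is determinate. This is the only use of the determinacy of $\mu$.

Repeat §3.2 for $\tilde\mu$ in degree $2N$, on the subspace of even polynomials. Its reproducing kernel is
$$K_N(z^2,\zeta^2)=\tfrac12\big(\tilde K_{2N}(z,\zeta)+\tilde K_{2N}(z,-\zeta)\big).$$
By symmetry and (3.1), $|\tilde E(-\bar\zeta)|\sim|\tilde E(\zeta)|$. The second limit in (3.1) then shows that the second term is negligible on compact subsets of $\mathbb C_+$.

Consequently $\kappa_N\sim\tilde\kappa_{2N}/2$, and the Gram matrix of $a_0,\dots,a_{n-1}$ on the even subspace tends to $I/2$. For an even polynomial, the squared norm on $\mathbb T$ is twice that on the upper semicircle. The factors $2$ and $1/2$ cancel, and
$$\lambda_{N,k}(\mu)\sim\Lambda_k(\tilde m_{2N}),\qquad e^{\tilde m_{2N}}\sim8\pi\kappa_N. \tag{3.6}$$
This proves (b). ∎

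## 4. Proof of Theorem 2

The upper bound for $K_N$ uses Jensen's inequality, as in Szegő's theorem on the circle. For the lower bound we discretise the equilibrium measure, as in [18]. We need precise information about that measure only on a central interval. Elsewhere the error is controlled by a Herglotz function, whatever the geometry of the support.

### 4.1. Reductions

Put $\langle z\rangle=1+|z|$. For every $\delta>0$ there is a smooth function within $\delta$ of $Q$ whose derivatives of order at most four are polynomially bounded. To construct it, mollify $Q$ near each integer $n$ at scale $c\langle n\rangle^{-C}$ and patch with a partition of unity.

Replacing $Q$ by this function, with $\mu$ fixed, changes $U_N$ and $\log g$ by at most $\delta$. Adding a constant to $Q$ does not affect the theorem. So we may assume, for some $d\ge2$,
$$Q\in C^\infty,\qquad Q\ge0,\qquad|Q^{(j)}(x)|\le C\langle x\rangle^d\quad(0\le j\le4).$$
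Condition 3 implies $\log g\in L^1(\omega_i)$. Constants below do not depend on $N$.

We use the existence and continuity of the weighted equilibrium potential for the field $Q/(2N)$ [14, Chapter I]. There are a constant $c_N$ and a compactly supported positive measure $\nu$ on $\mathbb R$, of mass $N$, such that
$$U(z)=c_N+2\int\log|z-t|\,d\nu(t)$$
is continuous, $U\le Q$ on $\mathbb R$, and $U=Q$ on $\operatorname{supp}\nu$. By the maximum principle, $U=U_N$.

Thus $U\ge0$, $U=P[U]$ in $\mathbb C_+$, and $U$ is even in $\operatorname{Im}z$ and increases with $|\operatorname{Im}z|$. Put $T=U_N(i)$, which increases with $N$. By Harnack's inequality, $T\le M_N\le CT$.

Write $\Delta_tf(x)=f(x+t)+f(x-t)-2f(x)$. For $y>0$, the Poisson formula gives
$$U(x+iy)-Q(x)\le\frac y\pi\int_0^1\frac{|\Delta_tQ(x)|}{t^2}dt+\frac y\pi\int_{|t|>1}\frac{U(x+t)}{t^2}dt.$$
Since $1+(x+t)^2\le C\langle x\rangle^2t^2$ for $|t|>1$, we get
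$$U(x+iy)\le Q(x)+C(1+T)\langle x\rangle^d|y|\qquad(x,y\in\mathbb R). \tag{4.1}$$

### 4.2. A crude upper bound

**Lemma 4.1.** For all $z\in\mathbb C$, $\;K_N(z,z)\le C(1+T)^C\langle z\rangle^Ce^{U(z)}$.

*Proof.* Let $V(z)=\log|z+\sqrt{z^2-1}|\ge0$ be the Green function of $\mathbb C\setminus[-1,1]$. Let $q>0$ and $0\ne p\in\mathcal P_N$. Suppose that $A=\max_{\mathbb R}|p|^2e^{-Q-qV}$ is attained at $x_0$.

The function $\log|p|^2-U-qV$ is subharmonic off $\operatorname{supp}\nu\cup[-1,1]$. It is at most $\log A+C$ on that set and tends to $-\infty$ at infinity. Hence
$$|p|^2\le CAe^{U+qV}\quad\text{on }\mathbb C.$$

Put $\rho=(1+T)^{-1}\langle x_0\rangle^{-d}$. By (4.1), $|p|\le C_q|p(x_0)|$ on the disc $|z-x_0|\le\rho$. By Cauchy's estimate, $|p|\ge|p(x_0)|/2$ on an interval $J\ni x_0$ of length $c_q\rho$. Hölder's inequality and condition 3 give
$$\int_Jg\ge|J|^{1+1/\varepsilon}\Big(\int_Jg^{-\varepsilon}\Big)^{-1/\varepsilon}\ge c_q'(1+T)^{-C_1}\langle x_0\rangle^{-C_1},$$
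with $C_1$ independent of $q$. On the other hand, $\|p\|^2\ge cAe^{qV(x_0)}\int_Jg$. Taking $q=C_1$ yields $A\le C(1+T)^{C_1}\|p\|^2$, and the lemma follows. ∎

So if $T$ is bounded, $\mu$ is indeterminate. **From now on $T\to\infty$.** It remains to prove the asymptotic formula, which implies determinacy.

### 4.3. The central interval

Put $L=T^{1/(d+3)}$ and $R=L/4$.

**Lemma 4.2.** For large $N$, $U=Q$ on $[-L,L]$. On $[-R,R]$ the measure $\nu$ has a $C^2$ density $\sigma$ with
$$\sigma\asymp T,\qquad|\sigma'|+|\sigma''|\le CT. \tag{4.2}$$

*Proof.* Suppose $U(x_1)<Q(x_1)$ with $|x_1|\le L$. Let $B=\max_{|x|\le L+2}Q\le CL^d$. The function $Q(x)-U(x)-B(x-x_1)^2$ has a positive maximum on $[x_1-2,x_1+2]$, at a point $x_0$ with $|x_0-x_1|<1$. Therefore
$$\Delta_tU(x_0)\ge\Delta_tQ(x_0)-2Bt^2\ge-CL^dt^2\qquad(0\le t\le1).$$
Since $U(x_0)<Q(x_0)$, the function $U$ is harmonic near $x_0$, and $\partial_yU(x_0)=0$ by symmetry. But the Poisson formula gives
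$$\pi\,\partial_yU(x_0)=\int_0^\infty\frac{\Delta_tU(x_0)}{t^2}dt\ge\int_{|t|>1}\frac{U(x_0+t)}{t^2}dt-CL^d\ge\frac{cT}{L^2}-CL^d.$$
In the last step we used $t^2\le CL^2(1+(x_0+t)^2)$. Since $T=L^{d+3}$, the right side is positive for large $N$, a contradiction.

Let $\chi(x)=\chi_0(x/L)$, where $0\le\chi_0\le1$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then $U=P[\chi Q]+P[(1-\chi)U]$ in $\mathbb C_+$. As $\partial_yU$ is $2\pi$ times the Poisson integral of $\nu$, for $|x|\le R$ we get
$$2\pi^2\sigma(x)=\int_0^\infty\frac{\Delta_t(\chi Q)(x)}{t^2}dt+\int\frac{(1-\chi(t))U(t)}{(t-x)^2}dt .$$
The first term and its first two derivatives are $O(\|\chi Q\|_{C^4})=O(L^d)=o(T)$.

In the second term, $(t-x)^2\asymp1+t^2$ on the support of the integrand, and $P[(1-\chi)U](i)=T-O(L^d)$. So that term is comparable to $T$, and its derivatives are $O(T)$. ∎

### 4.4. The sharp upper bound

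Let $p\in\mathcal P_N$ with $\|p\|=1$, let $I=[-L,L]$, and let $z$ lie in a compact subset of $\mathbb C_+$. Then
$$\log|p(z)|^2-U(z)\le\int\big(\log|p|^2-U\big)\,d\omega_z .$$
By Lemma 4.1, the integral over $\mathbb R\setminus I$ is at most $C(\log T)/L=o(1)$.

On $I$ we have $U=Q$. With $w=ge^{-Q}$, the integrand there equals
$$\log(|p|^2w/P_z)+\log P_z-\log g .$$
By Jensen's inequality, the first term contributes at most $-\omega_z(I)\log\omega_z(I)=o(1)$. Also $\int\log P_z\,d\omega_z=-\log(4\pi\operatorname{Im}z)$. Therefore
$$K_N(z,z)\le(1+o(1))\,\frac{\exp\big(U_N(z)-P[\log g](z)\big)}{4\pi\operatorname{Im}z}. \tag{4.3}$$

### 4.5. Polynomials of prescribed modulus

Fix a smooth probability density $\beta$ supported in $[-1,1]$, and put
$$v(z)=2\int\log|z-t|\,\beta(t)\,dt.$$
Then $e^{v(z)}\asymp\langle z\rangle^2$ on $\mathbb C$, and $v=P[v]$ in $\mathbb C_+$.

**Lemma 4.3.** Fix an integer $\ell\ge6d+16$. For large $N$ there are $Y_N\in\mathcal P_N$ with the following properties.

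(i) On $\mathbb R$, $|Y_N|^2e^{-Q}\le C\langle x\rangle^{-\ell}$, and $|Y_N|^2e^{-Q}\to e^{-\ell v}$ pointwise.

(ii) Locally uniformly in $\mathbb C_+$, $|Y_N|^2\sim e^{U_N-\ell v}$ and $Y_N^*/Y_N\to0$.

*Proof.* **Step 1: discretisation.** By Lemma 4.2, $\nu_1=\nu-\ell\beta\,dx$ is a positive measure for large $N$. It has mass $N-\ell$ and no atoms. Its density $\sigma_1$ on $[-R,R]$ satisfies (4.2). Put
$$\Phi(x)=\nu_1((x,\infty)),\qquad F(z)=\exp\Big(\frac{c_N}2+\int\log(z-t)\,d\nu_1(t)\Big),\quad z\in\mathbb C_+ .$$
Then $|F|^2=e^{U-\ell v}$, and $F$ extends continuously to $\mathbb R$ with argument $\pi\Phi$.

For $\alpha=\pm\frac14$ choose points $x_j$ with $\Phi(x_j)=j-\frac12+\alpha$, for $1\le j\le N-\ell$. Put
$$S_\alpha(z)=C_\alpha\prod_j(z-x_j),\qquad G_\alpha=e^{i\pi\alpha}S_\alpha/F,$$
where $C_\alpha>0$ is chosen so that $|G_\alpha(i)|=1$.

The argument of $G_\alpha$ is a bounded harmonic function in $\mathbb C_+$ with boundary values $\pi\xi$, where
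$$\xi(x)=\#\{j:x_j>x\}-\Phi(x)+\alpha\in[-\tfrac12,\tfrac12].$$
Thus $\operatorname{Re}G_\alpha\ge0$, and the standard growth bound for Herglotz functions gives
$$|G_\alpha(z)|\le C\langle z\rangle^2/\operatorname{Im}z. \tag{4.4}$$
Moreover,
$$\log G_\alpha(z)=\int\xi(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt. \tag{4.5}$$

**Step 2: asymptotics of $G_\alpha$.** Put $s(t)=\alpha-\Phi(t)$. We claim that
$$G_\alpha\to1\quad\text{locally uniformly in }\mathbb C_+, \tag{4.6}$$
$$G_\alpha(x)=\big(1+e^{2\pi is(x)}\big)(1+o(1))\quad\text{uniformly for real }|x|\le\sqrt R. \tag{4.7}$$

For $|z|\le\sqrt R$, the part $|t|>R$ of (4.5) is $O(R^{-1/2})$.

On $[-R,R]$ we have $s'=\sigma_1$ and $\xi=\psi(s)$ a.e., where $\psi$ is the $1$-periodic function equal to $u$ for $|u|<\frac12$. Since $\psi$ has a bounded primitive, integration by parts and (4.2) give
$$\Big|\int_{-R}^R\psi(s(t))\varphi(t)\,dt\Big|\le\frac{CR}T\,\|\varphi\|_{C^1[-R,R]}. \tag{4.8}$$
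As $R/T\to0$, this proves (4.6).

Now let $x$ be real, with $|x|\le\sqrt R$ and $x\ne x_j$ for all $j$. Then $\log|G_\alpha(x)|$ is the principal value of (4.5). The term $t/(1+t^2)$ is negligible on $[-R,R]$ by (4.8). Write
$$\frac1{t-x}=\frac{s'(t)}{s(t)-s(x)}+\varphi(t),\qquad\varphi(t)=-\partial_t\log\int_0^1\sigma_1\big(x+u(t-x)\big)\,du .$$
By (4.2), $\|\varphi\|_{C^1}\le C$, so $\varphi$ is negligible too. What remains is
$$\mathrm{p.v.}\int_{s(-R)}^{s(R)}\frac{\psi(u)\,du}{u-s(x)}=\log|2\cos\pi s(x)|+O\Big(\frac1{RT}\Big).$$
Here we used that $\log|2\cos\pi u|$ and $\pi\psi(u)$ are the real and imaginary parts of $\log(1+e^{2\pi iu})$, and we estimated the omitted tails by parts.

The arguments of $G_\alpha(x)$ and $1+e^{2\pi is(x)}$ both equal $\pi\psi(s(x))$. This proves (4.7), which extends to $x=x_j$ by continuity.

**Step 3: cancelling the oscillation.** Define
$$Y_N=\tfrac12\big(e^{i\pi/4}S_{1/4}+e^{-i\pi/4}S_{-1/4}\big).$$
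In $\overline{\mathbb C_+}$,
$$Y_N=\tfrac12F\,(G_{1/4}+G_{-1/4}),\qquad Y_N^*=\tfrac i2F\,(G_{-1/4}-G_{1/4}).$$
So (4.6) gives (ii).

In (4.7), $e^{2\pi is}=\pm ie^{-2\pi i\Phi}$ for $\alpha=\pm\frac14$, and these two terms cancel in the sum. Hence $Y_N=F\cdot(1+o(1))$ uniformly for $|x|\le\sqrt R$. Since $U=Q$ there, this proves (i) on that interval.

For $|x|>\sqrt R$ we have $T\le C|x|^{2d+6}$. Put $y=T^{-1}\langle x\rangle^{-d}$. Since $S_\alpha$ has real zeros, (4.1) and (4.4) give
$$|S_\alpha(x)|^2\le|S_\alpha(x+iy)|^2\le CT^2\langle x\rangle^{2d+4-2\ell}e^{Q(x)}\le C\langle x\rangle^{6d+16-2\ell}e^{Q(x)}.$$
This completes (i). ∎

### 4.6. The sharp lower bound

Fix $\zeta\in\mathbb C_+$ and put $\eta=\operatorname{Im}\zeta$. The argument below is unchanged if $\zeta$ is replaced by a sequence $\zeta_N\to\zeta$, which gives local uniformity.

Take $\ell\ge r$ in Lemma 4.3, and put $a_N=Y_N^*(\zeta)/Y_N(\zeta)\to0$. Then
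$$p(z)=\frac{Y_N(z)-\bar a_NY_N^*(z)}{z-\bar\zeta}$$
belongs to $\mathcal P_N$. By Lemma 4.3, condition 3 and dominated convergence,
$$|p(\zeta)|^2\sim\frac{e^{U_N(\zeta)-\ell v(\zeta)}}{4\eta^2},\qquad\|p\|^2\to\frac\pi\eta\int e^{Q-\ell v}P_\zeta\,d\mu .$$
Therefore
$$\Xi:=\limsup_{N\to\infty}\frac{e^{U_N(\zeta)}}{4\pi\eta K_N(\zeta,\zeta)}\le e^{\ell v(\zeta)}\int e^{Q-\ell v}P_\zeta\,d\mu. \tag{4.9}$$

This inequality is invariant under adding constants to $Q$. So we may apply it with the same $\mu$ and the field $Q+f$, for any real $f\in C_c^\infty(\mathbb R)$.

The extremal functions of $Q+f$ and $Q$ differ by at most $\sup|f|$. By Lemma 4.2, their difference equals $f$ on intervals exhausting $\mathbb R$. So their difference at $\zeta$ tends to $P[f](\zeta)$, and we obtain
$$\Xi\le e^{P[\ell v-f](\zeta)}\int e^{f+Q-\ell v}P_\zeta\,d\mu .$$
By bounded approximation almost everywhere for $d\mu+dx$, this holds for every bounded Borel $f$.

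We now optimise, as in the entropy proof of Szegő's theorem [15, §2.3]. Let $f=-n$ on a Lebesgue null set carrying $\mu_s$. Elsewhere let $f$ be $\ell v-\log g$, truncated to $[-n,n]$. As $n\to\infty$:

- the singular part of the integral tends to $0$;
- the absolutely continuous part, $\int e^{f-\ell v}g\,d\omega_\zeta$, tends to $1$, its integrand being dominated by $1+ge^{-\ell v}$;
- the prefactor tends to $e^{P[\log g](\zeta)}$.

Hence $\Xi\le e^{P[\log g](\zeta)}$. Together with (4.3), this proves Theorem 2. ∎

## 5. Proof of Theorem 1, and examples

**The line.** The determinacy criterion is part of Theorem 2. In the determinate case $\log w$ is locally integrable, so Section 3 applies. Theorem 2 and (3.1) give
$$h_N=U_N-P[\log g]+o(1)\quad\text{locally uniformly in }\mathbb C_+ .$$
By Lemma 3.1, $U_N/\tau_N\to\operatorname{Im}z$. Since $U_N$ increases with $|\operatorname{Im}z|$, its maximum on the upper semicircle is attained at points tending to $i$, like that of $h_N$. Thus $m_N=M_N-\log D+o(1)$, and so $\Lambda_k(m_N)\sim D\Lambda_k(M_N)$. Theorem 3(a) and (3.3) finish the proof.

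**The half-line.** The symmetrisation $\tilde\mu$ has $\tilde Q(u)=Q(u^2)$ and $\tilde g(u)=|u|g(u^2)$. It is tame: condition 3 holds with a smaller $\varepsilon$ and a larger $r$, by Hölder's inequality.

Since $P[\log|u|](i)=0$, we have $\tilde D=D$. Since $\tilde U_{2N}$ is even, $\tilde U_{2N}(z)=U_N(z^2)$, and so $\tilde M_{2N}=M_N$.

If $M_N$ is bounded, then $\tilde\mu$ is indeterminate, and so is $\mu$, by (3.5) and [2]. If $M_N\to\infty$, then $\tilde\mu$ is determinate, and (3.6) gives $\lambda_{N,k}\sim D\Lambda_k(M_N)$. In particular $\lambda_{N,0}\to0$, so $\mu$ is determinate. ∎

### Computing $M_N$

Let $Q$ be even on $\mathbb R$, with $xQ'(x)$ positive and increasing on $(0,\infty)$. By the theorem of Mhaskar and Saff [14, §IV.1], $\operatorname{supp}\nu=[-a,a]$, where $a=a_N$ solves
$$N=\frac1\pi\int_0^a\frac{xQ'(x)\,dx}{\sqrt{a^2-x^2}}.$$
Since $\nu$ is symmetric, $M_N=U_N(i)$. Off $[-a,a]$, the function $U_N$ is $2N$ times the Green function plus the solution of the Dirichlet problem with data $Q$. Hence
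$$M_N=2N\operatorname{arsinh}\frac1a+\frac{\sqrt{1+a^2}}\pi\int_{-a}^a\frac{Q(x)\,dx}{(1+x^2)\sqrt{a^2-x^2}}. \tag{5.1}$$

**Proof of the Corollary.** For $Q=|x|$ we have $a=\pi N$, and (5.1) gives
$$M_N=2N\operatorname{arsinh}\frac1{\pi N}+\frac2\pi\operatorname{arsinh}(\pi N)=\frac2\pi\log(2\pi eN)+o(1).$$
For $Q=\sqrt x$ on $[0,\infty)$ we replace $N$ by $2N$, so $M_N=\frac2\pi\log(4\pi eN)+o(1)$. For $g=x^\alpha$ we have $D=1$. Finally, $2^{5/2}\pi^{3/2}\sqrt{2/\pi}=8\pi$. ∎

**Hermite and Laguerre weights.** For $Q=x^2$ we have $a=\sqrt{2N}$ and $M_N=2\sqrt{2N}-1+o(1)$. Theorem 1 gives, for the Hermite and Laguerre weights respectively,
$$\lambda_{N,0}\sim2^{13/4}\pi^{3/2}eN^{1/4}e^{-2\sqrt{2N}},\qquad\lambda_{N,0}\sim2^{7/2}\pi^{3/2}eN^{1/4}e^{-4\sqrt N}.$$
These are Szegő's formulas, with the correction noted in [5].

**Below the critical growth.** Suppose in addition that $0\le Q(x)=o(|x|)$. Then $N\le aQ'(a)/2\le CQ(2a)=o(a)$. Also
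$$0\le\frac{\sqrt{1+a^2}}{\sqrt{a^2-x^2}}-1\le\frac{1+x^2}{a\sqrt{a^2-x^2}}.$$
So (5.1) becomes a truncation of the integral in Krein's indeterminacy criterion (see [16]):
$$M_N=\frac1\pi\int_{-a_N}^{a_N}\frac{Q(x)}{1+x^2}\,dx+o(1).$$
For example, $Q=|x|/\log(e^3+|x|)$ gives $\lambda_{N,0}\sim C\sqrt{\log\log N}\,(\log N)^{-2/\pi}$ for some $C>0$.

## 6. Proof of Theorem 4

A positive definite Hankel matrix $H$ equals $H_N$ for some measure as in Section 1. Write $K=K_N$. The lower bound in the theorem is trivial.

**Step 1: a test polynomial.** Let $\zeta=e^{i\phi}$ and $z=e^{i\theta}$ lie in $\mathbb C_+$. Formula (2.1) for $E_\zeta$ gives
$$\frac{|K(z,\zeta)|^2}{K(\zeta,\zeta)}=\frac{|E_\zeta(z)|^2\operatorname{Im}\zeta}{\pi|z-\bar\zeta|^2}\ge K(z,z)\,\frac{4\operatorname{Im}z\operatorname{Im}\zeta}{|z-\bar\zeta|^2}.$$
With $s(\theta)=\log\tan(\theta/2)$, the last fraction equals $\operatorname{sech}^2\frac{s(\theta)-s(\phi)}2$.

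Let $f$ be the probability density on $(0,\pi)$ proportional to $K(e^{i\theta},e^{i\theta})$. Testing $X$ on $K(\cdot,\zeta)$ and keeping only the upper semicircle, we get
$$\frac1{\lambda_{\min}}\ge\frac{\operatorname{tr}H^{-1}}2\int_0^\pi\operatorname{sech}^2\frac{s(\theta)-s(\phi)}2\,f(\theta)\,d\theta. \tag{6.1}$$

**Step 2: $\log f$ is concave in $\cos\theta$.** There is a real polynomial $q$ with
$$q\Big(\frac{z+z^{-1}}2\Big)=\sum_{n\le N}p_n(z)p_n(1/z)=K(z,1/\bar z).$$
By (2.1), $K$ has no zeros on $\mathbb C_+\times\mathbb C_+$. If $z\in\mathbb C_+$ then $1/\bar z\in\mathbb C_+$, and $(z+z^{-1})/2$ takes every non-real value on $\mathbb C_+$. So $q$ has only real zeros. It is positive on $[-1,1]$, hence log-concave there, and $f(\theta)$ is proportional to $q(\cos\theta)$.

**Step 3: comparison with the uniform density.** Let $\mathcal F$ be the distribution function of $s(\theta)$ under $f$. Let $\mathcal F_0$ be its distribution function under the uniform density, so that $\mathcal F_0'(s)=\pi^{-1}\operatorname{sech}s$.

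Fix $s_0=s(\theta_0)$, and choose $c$ with $\mathcal F(s_0)=\mathcal F_0(s_0-c)$. In the variable $\theta$, the law $\mathcal F_0(\cdot-c)$ has density
$$f_c(\theta)=\frac1{\pi(\cosh c+\cos\theta\,\sinh c)},$$
which is log-convex in $\cos\theta$.

The densities $f$ and $f_c$ have equal mass on each side of $\theta_0$. So $f\ge f_c$ at some point on each side. As $\log(f/f_c)$ is concave in $\cos\theta$, it follows that $f(\theta_0)\ge f_c(\theta_0)$. That is, $\mathcal F'(s_0)\ge\mathcal F_0'(s_0-c)$.

Since $s_0$ was arbitrary, $\Psi=\mathcal F^{-1}\circ\mathcal F_0$ is $1$-Lipschitz. Choose $\phi$ with $s(\phi)=\Psi(0)$. The integral in (6.1) is then
$$\int\operatorname{sech}^2\frac{\Psi(s)-\Psi(0)}2\,d\mathcal F_0(s)\ge\int\operatorname{sech}^2\frac s2\,d\mathcal F_0(s)=\frac1\pi\int_0^\pi\frac{2\sin\theta}{1+\sin\theta}\,d\theta=2-\frac4\pi .$$
Hence $1/\lambda_{\min}\ge(1-2/\pi)\operatorname{tr}H^{-1}$. ∎
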